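\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}(S)}
\newcommand{\M}{\mathcal{M}_1(\mathbb{G})}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Incompleteness of the pressure metric for a bordered surface\\ via shear coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that the pressure metric on the Teichm\"uller space of a bordered surface is incomplete, and is partially completed by a moduli space of metric graphs with its own pressure metric. In shear coordinates, one application of the implicit function theorem shows that the pressure form extends smoothly to the space of graphs. The proof works for every trivalent fat graph of the surface.
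\end{abstract}

\tableofcontents

\section{Introduction}

Pressure metrics originate in the work of McMullen \cite{Mcm} and Bridgeman \cite{Bri} on Fuchsian and quasi-Fuchsian groups. Bridgeman, Canary, Labourie and Sambarino \cite{BCLS} extended the construction to representations of hyperbolic groups, and Pollicott and Sharp \cite{PS} carried it over to metric graphs. For a closed surface one recovers a multiple of the Weil-Petersson metric \cite{Wo1,Mcm}. Xu \cite{Xu} found that a surface with boundary behaves differently: metric graphs lie at finite pressure distance.

Throughout, $S$ is a compact connected oriented surface with $\partial S\neq\emptyset$ and $\chi(S)<0$. We write $g_p$ for the pressure metric on its Teichm\"uller space $\T$. A \textbf{trivalent fat graph} for $S$ is the graph $\G\subset S$ dual to an ideal triangulation, with the cyclic order at each vertex given by the orientation. We write $\M$ for the space of metrics of entropy $1$ on $\G$, and $g_p'$ for its pressure metric. We prove Xu's theorem in the following form.

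\begin{maintheorem}
Let $\G$ be any trivalent fat graph for $S$. Then $\T\sqcup\M$ is a smooth manifold with boundary $\M$, and it carries a smooth positive semi-definite form $g$ with the following properties.
\begin{enumerate}
\item The form $g$ restricts to $g_p$ on $\T$ and to $g_p'$ on $\M$.
\item The path distance $d$ of $g$ is a metric and induces the manifold topology. On $\T$ it equals the distance of $g_p$.
\item The $d$-length of a path in $\M$ equals its $g'_p$-length.
\end{enumerate}
In particular $g_p$ is incomplete, and $(\T\sqcup\M,d)$ is a subspace of the metric completion of $\T$.
\end{maintheorem}

\begin{remark}
Thus the two pressure metrics fit together into one metric on the disjoint union, which is the meaning of \emph{partial completion} in \cite{Xu}. We do not assert that short paths between two points of $\M$ must stay in $\M$.
\end{remark}

The proof in \cite{Xu}, which we describe from the arXiv version, is the only one we know in the literature. It builds by induction a triangulation with bipartite dual graph, and then a coordinate system adapted to it. It goes on to find the asymptotics of two families of right-angled hexagons, and to estimate geodesic segments and entropies along rays. We keep two of Xu's ideas: surfaces and graphs should be viewed as functions on one shift space, and after rescaling by $t$ they differ by a term that is exponentially small in $1/t$.

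The constructions and estimates are replaced by an exact formula. If all the shears $x(e)$ are large, the lengths of closed geodesics are the periods of the H\"older function
\[
x+\rho(e^{-x}),
\]
where $\rho$ is smooth near $0$ and $\rho(0)=0$. Put $x=l/t$ and rescale. The result, $l+t\rho(e^{-l/t})$, is smooth up to $t=0$, and hence so is the pressure form. An elementary Riemannian lemma then shows that no two graphs are identified in the completion. The whole argument is in Sections \ref{sec:deg} and \ref{sec:main}; the earlier sections recall standard material.

Obtaining an invariant direction of a matrix cocycle from the implicit function theorem is a classical device, for which see Ruelle \cite{Ru2}. Large shears are related to laminations in Fock and Goncharov \cite{FG}. Degenerations of Schottky groups to graphs have been studied for the Hausdorff dimension \cite{Mcm3,DM} and for zeta functions \cite{Wei,LMPT,Tal}. Lejtreger and Lema \cite{LL} use large Fock-Goncharov coordinates on a pair of pants to estimate critical exponents and Thurston's asymmetric metric. We use no result from the works named in this paragraph beyond the definition and holonomy of shear coordinates.

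Xu's comparison with the Weil-Petersson metric also follows.

\begin{corollary}[Xu \cite{Xu}]\label{WP}
On $\T$, the pressure metric is not bi-Lipschitz to the Weil-Petersson metric. In particular it is not a constant multiple of it.
\end{corollary}

\section{Teichm\"uller space}

\subsection{Definitions}
The \textbf{Teichm\"uller space} $\T$ consists of the hyperbolic metrics on $S$ with geodesic boundary, up to isotopy. The boundary lengths are allowed to vary. Doubling along $\partial S$ embeds $\T$ in the Teichm\"uller space of a closed surface $\mathrm{D}S$. As in \cite{Xu}, the \textbf{Weil-Petersson metric} on $\T$ is the one induced by this embedding.

Fix a trivalent fat graph $\G$ for $S$, with edge set $E$. Since $S$ retracts to $\G$, each nontrivial free homotopy class $\gamma$ contains exactly one non-backtracking cycle of $\G$. We write $\ell_m(\gamma)$ for its geodesic length at $m\in\T$.

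\subsection{Shear coordinates}\label{sec:shear}
Straighten the arcs dual to $\G$ to geodesic leaves which spiral to $\partial S$. They cut the interior of $S$ into ideal triangles. Lift the leaf dual to $e\in E$ to the geodesic $(0,\infty)$ of the upper half-plane, so that the triangle on one side is $(-1,0,\infty)$. The triangle on the other side is then $(0,e^{x(e)},\infty)$ for a real number $x(e)$, the \textbf{shear} of $e$. The direction of spiralling is chosen so that the shears along a boundary cycle of $\G$ add up to the boundary length, rather than to its negative.

\begin{theorem}[Thurston \cite{Thu}, Fock \cite{Fock}; see also \cite{FG,Pen,BBFS}]\label{shear}
The shears define a diffeomorphism from $\T$ onto the open convex cone of those $x\in\R^E$ whose sum along every boundary cycle is positive. Denote its inverse by $x\mapsto m(x)$.

Let $\gamma=(e_0,\dots,e_{n-1})$ be a non-backtracking cycle. Put $\tau_i=1$ if $\gamma$ turns left after $e_i$, and $\tau_i=0$ if it turns right. Then the holonomy of $\gamma$ for $m(x)$ is conjugate to $\pm A_0A_1\cdots A_{n-1}$, where
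\begin{equation}\label{holonomy}
A_i=\begin{pmatrix}e^{x(e_i)/2}&0\\0&e^{-x(e_i)/2}\end{pmatrix}
\begin{pmatrix}1&\tau_i\\1-\tau_i&1\end{pmatrix}.
\end{equation}
\end{theorem}

Indeed, $A_i$ carries the leaf $(0,\infty)$ and the triangle $(-1,0,\infty)$ behind it to the next leaf crossed by $\gamma$ and the triangle behind that leaf. Note that the cone contains $(0,\infty)^E$.

\section{The pressure metric on $\T$}

\subsection{The subshift of $\G$}
Let $X$ be the space of bi-infinite non-backtracking paths $\omega=(\omega_i)_{i\in\mathbb{Z}}$ of oriented edges of $\G$, and let $\sigma$ be the shift. This is a transitive subshift of finite type. Its periodic orbits correspond to the primitive oriented closed geodesics of $S$.

Two distinct paths are at distance $2^{-n}$, where $n$ is the least $|i|$ at which they differ. Let $\B$ be the Banach algebra of real Lipschitz functions on $X$, with norm $\sup|u|+\operatorname{Lip}(u)$. The operator $u\mapsto u\circ\sigma$ is bounded on $\B$. We regard a vector $x\in\R^E$ as the function $\omega\mapsto x(\omega_0)$ in $\B$. The \textbf{period} of a function on a periodic orbit is its sum over that orbit.

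\subsection{Thermodynamic formalism}
We use the following standard facts \cite{Ru1,PP}.
\begin{itemize}
\item The pressure $P:\B\to\R$ is real analytic, and $DP_f(v)=\int v\,d\mu_f$, where $\mu_f$ is the equilibrium state of $f$.
\item If $DP_f(v)=0$, then $D^2P_f(v,v)$ is the asymptotic variance $\Var(v,\mu_f)\geq0$.
\item If $F\in\B$ is positive, its \textbf{entropy} $h(F)>0$ is the unique solution of $P(-hF)=0$. It is the exponential growth rate of the number of orbits of period at most $T$.
\end{itemize}
These facts are often stated for mixing shifts. If $X$ has period $k>1$, apply them to $\sigma^k$ on one cyclic class. There the pressure of $f+f\circ\sigma+\dots+f\circ\sigma^{k-1}$ is $kP(f)$.

The $h$-derivative of $P(-hF)$ is negative. So $h$ is smooth on the open cone $\B_+$ of positive functions, by the implicit function theorem. Also $h(cF)=h(F)/c$ for $c>0$.

\begin{definition}
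Let $z\mapsto F_z$ be a smooth map from a manifold, possibly with boundary, to $\B_+$. Put $f=-h(F_z)F_z$, and let $\dot f$ be its derivative along a tangent vector $\dot z$. The \textbf{pressure form} of the family is
\begin{equation}\label{form}
\|\dot z\|^2=\frac{\Var(\dot f,\mu_f)}{-\int f\,d\mu_f}=\frac{D^2P_f(\dot f,\dot f)}{-DP_f(f)}.
\end{equation}
\end{definition}

The two expressions agree because $P(f)\equiv0$ gives $DP_f(\dot f)=0$. The form is smooth and positive semi-definite. It does not change if $F_z$ is multiplied by a positive smooth function of $z$, since $f$ does not change.

\subsection{Construction of the pressure metric}
Let $R_T(m)$ be the set of primitive oriented closed geodesics of $m$-length at most $T$, and let $h(m)$ be the growth rate of $|R_T(m)|$. The renormalized intersection is
\[
J(m,m')=\frac{h(m')}{h(m)}\lim_{T\to\infty}\frac1{|R_T(m)|}\sum_{\gamma\in R_T(m)}\frac{\ell_{m'}(\gamma)}{\ell_m(\gamma)}.
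\]
The \textbf{pressure metric} $g_p$ at $m$ is the Hessian of $J(m,\cdot)$ at $m$. It is a Riemannian metric on $\T$ by \cite{BCLS}. We recall from the same source why it can be computed from any coding.

\begin{lemma}\label{coding}
Let $m\mapsto F_m\in\B_+$ be smooth on an open subset of $\T$, and suppose that $F_m$ has period $\ell_m(\gamma)$ on every periodic orbit $\gamma$. Then its pressure form is $g_p$.
\end{lemma}

\begin{proof}
Fix $m$, and let $\mu$ be the equilibrium state of $f_m=-h(m)F_m$. Closed orbits equidistribute to the measure of maximal entropy \cite{Bow,PP}, which is the suspension of $\mu$. Hence $J(m,m')=\int f_{m'}\,d\mu\big/\int f_m\,d\mu$. Differentiating $P(f_{m'})=0$ twice along a path through $m$ gives $\int\ddot f\,d\mu=-\Var(\dot f,\mu)$. So the second derivative of $J(m,\cdot)$ is \eqref{form}.
\end{proof}

This proof applies equally to the coding by a free basis with which $g_p$ is defined in \cite{Xu}, so the definitions agree.

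\section{The pressure metric on the moduli space of metric graphs}

A \textbf{metric} on $\G$ is a vector $l\in(0,\infty)^E$, and thus an element of $\B_+$. The \textbf{moduli space} is
\[
\M=\{l\in(0,\infty)^E : h(l)=1\}.
\]
Since $h$ is smooth and homogeneous of degree $-1$, this is a smooth hypersurface, and
\begin{equation}\label{polar}
\M\times(0,\infty)\longrightarrow(0,\infty)^E,\qquad (l,t)\longmapsto l/t,
\end{equation}
is a diffeomorphism. Its inverse is $x\mapsto(h(x)x,h(x))$.

The \textbf{pressure metric} $g_p'$ is the pressure form of the inclusion $\M\subset\B_+$. Explicitly, it is $\Var(\dot l,\mu_{-l})/\int l\,d\mu_{-l}$, as in \cite{Xu}. It is positive definite by Pollicott and Sharp \cite{PS}.

\section{Degeneration of bordered surfaces in shear coordinates}\label{sec:deg}

For $x\in\R^E$, write $e^{-x}$ for the vector with entries $e^{-x(e)}$.

\begin{proposition}\label{key}
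There are a number $K\geq2$ and a smooth map
\[
\rho:\{q\in\R^E:\max_e|q(e)|<e^{-K}\}\longrightarrow\B
\]
with $\rho(0)=0$ and the following property. If $x(e)>K$ for all $e$, then the function $x+\rho(e^{-x})$ is positive, and its period on every periodic orbit $\gamma$ is $\ell_{m(x)}(\gamma)$.
\end{proposition}

\begin{proof}
Let $\tau\in\B$ equal $1$ at $\omega$ if the turn from $\omega_0$ to $\omega_1$ is to the left, and $0$ otherwise. Consider the polynomial map $\Phi:\R^E\times\B\to\B$ given by
\[
\Phi(q,u)=u\,\bigl(1+\tau\,(u\circ\sigma)\bigr)-q\,\bigl(1-\tau+u\circ\sigma\bigr).
\]
We have $\Phi(0,0)=0$ and $D_u\Phi(0,0)=\mathrm{Id}$. By the implicit function theorem there is a smooth map $q\mapsto u_q\in\B$, defined near $0$, with $u_0=0$ and $\Phi(q,u_q)=0$. Choose $K\geq2$ so that $u_q$ is defined and $\|\tau\,(u_q\circ\sigma)\|<1/2$ whenever $\max|q(e)|<e^{-K}$. Put
\[
\rho(q)=2\log\bigl(1+\tau\,(u_q\circ\sigma)\bigr).
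\]
The logarithmic series converges in $\B$, so $\rho$ is smooth. Moreover $\rho(0)=0$ and $\sup|\rho(q)|\leq2\log2<K$.

Now suppose that all $x(e)>K$. Put $q=e^{-x}$, $u=u_q$ and $F=x+\rho(q)$, so that $F>0$. The matrices \eqref{holonomy} along a path $\omega$ are $A_i=A(\sigma^i\omega)$, where $A$ is the matrix-valued function
\[
A=e^{x/2}\begin{pmatrix}1&\tau\\q(1-\tau)&q\end{pmatrix}.
\]
The equation $\Phi(q,u)=0$ gives
\[
A\begin{pmatrix}1\\u\circ\sigma\end{pmatrix}
=e^{x/2}\begin{pmatrix}1+\tau\,(u\circ\sigma)\\q\,(1-\tau+u\circ\sigma)\end{pmatrix}
=e^{F/2}\begin{pmatrix}1\\u\end{pmatrix}.
\]
Let $\omega$ lie on a periodic orbit $\gamma$ with $n$ points, on which $F$ has period $L>0$. Applying this identity $n$ times shows that $(1,u(\omega))$ is an eigenvector of $A_0\cdots A_{n-1}$ with eigenvalue $e^{L/2}>1$. The product has determinant $1$, so its translation length is $L$. By Theorem \ref{shear}, $L=\ell_{m(x)}(\gamma)$.
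\end{proof}

\section{Proof of main results}

\subsection{Proof of Main Theorem}\label{sec:main}

The form $g$ will be degenerate in the direction transverse to the boundary. The next lemma shows that this does no harm.

\begin{lemma}\label{boundary}
Let $N$ be a connected smooth manifold with boundary. Let $g$ be a smooth positive semi-definite form on $N$ which restricts to Riemannian metrics on the interior and on $\partial N$. Let $d$ be the infimum of the $g$-lengths of piecewise smooth paths. Then:
\begin{enumerate}
\item[(a)] $d$ is a metric and induces the topology of $N$;
\item[(b)] on the interior, $d$ is the Riemannian distance of the interior;
\item[(c)] the $d$-length of a path in $\partial N$ is its Riemannian length.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $d$ is a pseudo-metric. It is continuous because $g$ is locally bounded. So it suffices to show that every point $p$ has arbitrarily small neighbourhoods $W$ with $d(p,N\setminus W)>0$. At interior points this is the usual Riemannian fact.

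Let $p\in\partial N$, and let $t\geq0$ be the last coordinate of a boundary chart. Near $p$, the form $g$ is positive definite on the level sets of $t$. Hence there is a unique smooth vector field $V$ near $p$ which is $g$-orthogonal to these level sets and has $dt(V)=1$. Let $U$ be the closed Riemannian ball of small radius $r$ about $p$ in $\partial N$. For small $\delta$, the flow of $V$ identifies a neighbourhood $W$ of $p$ with $U\times[0,\delta]$, and there
\[
g=g_t+a\,dt^2 .
\]
Here $g_t$ is a smooth family of Riemannian metrics on $U$, and $a=g(V,V)$ is positive for $t>0$. Given $\varepsilon\in(0,1)$, decrease $\delta$ until $g_t\geq(1-\varepsilon)^2g_0$. Then every path $c$ in $W$ satisfies
\begin{equation}\label{project}
\operatorname{length}(c)\geq(1-\varepsilon)\operatorname{length}(\text{projection of $c$ to $U$}).
\end{equation}
A path from $p$ which leaves $W$ must first reach the side $\partial U\times[0,\delta]$ or the top $U\times\{\delta\}$. In the first case its length is at least $(1-\varepsilon)r$. In the second case it crosses the compact slab $U\times[\delta/2,\delta]$, so its length is at least $\frac\delta2\min\sqrt a>0$, the minimum being taken over the slab. This proves (a).

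(b) Let $c$ be a path with interior endpoints. Choose a vector field which points strictly inward along $\partial N$ and vanishes at these endpoints. Flowing for a short time $s>0$ moves $c$ into the interior and fixes its endpoints. The length of the new path tends to that of $c$ as $s\to0$.

(c) Let $d_\partial$ be the Riemannian distance of $\partial N$, and take $p$, $\varepsilon$ and $W$ as in (a). If $y,y'\in\partial N$ are close enough to $p$, then all nearly shortest paths between them stay in $W$, because $d(p,N\setminus W)>0$. So \eqref{project} gives
\[
(1-\varepsilon)\,d_\partial(y,y')\leq d(y,y')\leq d_\partial(y,y').
\]
Cover a given path in $\partial N$ by finitely many such neighbourhoods, and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
With $K$ as in Proposition \ref{key}, put
\[
C=\{(l,t)\in\M\times[0,\infty): l(e)>Kt\text{ for all }e\}.
\]
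This is an open neighbourhood of $\M\times\{0\}$. By \eqref{polar} and Theorem \ref{shear}, the map $(l,t)\mapsto m(l/t)$ is a diffeomorphism from $C\cap\{t>0\}$ onto an open subset of $\T$. Glue $C$ to $\T$ by this map. The result is Hausdorff, since $l/t$ leaves every compact subset of $\R^E$ as $(l,t)$ tends to a point of $\M\times\{0\}$. So $N=\T\sqcup\M$ is a connected smooth manifold with boundary $\M$.

Extend $e^{-l/t}$ by $0$ at $t=0$. This extension is smooth on $C$, because $s\mapsto e^{-1/s}$ extends smoothly by $0$ at $s=0$. Therefore
\[
F_{l,t}=l+t\,\rho(e^{-l/t})
\]
is a smooth map $C\to\B_+$, and its pressure form $g$ is smooth and positive semi-definite on all of $C$.

For $t>0$ we have $F_{l,t}=t\,\bigl(x+\rho(e^{-x})\bigr)$ with $x=l/t$. The factor $t$ does not affect the pressure form, so $g=g_p$ there, by Proposition \ref{key} and Lemma \ref{coding}. Thus $g$ and $g_p$ together define a smooth form on $N$. For $t=0$ we have $F_{l,0}=l$, so $g$ restricts to $g_p'$ on $\M$. This proves (1). Lemma \ref{boundary} now gives (2) and (3).

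Finally, $\T$ is a dense proper subspace of the metric space $(N,d)$, and $d$ is its pressure distance. So $\T$ is incomplete, and $N$ embeds isometrically in its completion. The point $l\in\M$ is the limit of $m(l/t)$ as $t\to0$.
\end{proof}

\subsection{Proof of Corollary \ref{WP}}

We follow Xu in comparing the two completions. We need to check that our rays pinch the orthogeodesic $\alpha_e$ dual to each edge $e$.

Suppose that all shears are at least $\log2$, and place the leaf dual to $e$ at $(0,\infty)$, as in Section \ref{sec:shear}. To its left, the leaves ending at $\infty$ are vertical lines. The gaps between them are $1$, $e^{-x(e_1)}$, $e^{-x(e_1)-x(e_2)}$, and so on, where $e_1,e_2,\dots$ run along a boundary cycle. These lines accumulate on a lift $(-b,\infty)$ of a boundary component, with $1\leq b\leq2$.

The half-turn $z\mapsto-e^{x(e)}/z$ exchanges the two triangles next to $(0,\infty)$. So the same argument shows that the leaves ending at $0$ accumulate on a boundary lift $(0,e^{x(e)}/b')$, with $1\leq b'\leq2$. The common perpendicular of these two lifts projects to $\alpha_e$. Hence
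\[
\cosh\ell(\alpha_e)=1+2bb'e^{-x(e)}\leq1+8e^{-x(e)}.
\]

The doubles of the $\alpha_e$ form a pants decomposition of $\mathrm{D}S$, and along $m(l/t)$ all their lengths tend to $0$. The Weil-Petersson completion of $\mathcal{T}(\mathrm{D}S)$ is the augmented Teichm\"uller space \cite{Mas}, in which a fully pinched pants decomposition is a single point. So for any $l,l'\in\M$, the Weil-Petersson distance between the doubles of $m(l/t)$ and $m(l'/t)$ tends to $0$.

The same holds for the distance within $\T$. Indeed, $\T$ is the fixed set of an isometric involution of $\mathcal{T}(\mathrm{D}S)$. Any two of its points are joined by a unique Weil-Petersson geodesic \cite{Wo2}, which therefore lies in $\T$.

Since $\dim\M=3|\chi(S)|-1>0$, we may take $l\neq l'$. By the Main Theorem, the pressure distance between $m(l/t)$ and $m(l'/t)$ then tends to $d(l,l')>0$. So $g_p$ is not bounded above by any constant multiple of the Weil-Petersson metric. \qed

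\end{document}
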